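\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\tw}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sP}{\mathscr P}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary regularity via eigenfunctions]
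{Boundary regularity of conformally compact Einstein metrics
via scalar eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the boundary regularity theorem of
Chru\'sciel, Delay, Lee and Skinner for $C^2$ conformally compact
Einstein metrics. In coordinates built from solutions of
$\Delta u=(n+1)u$, the Einstein equation yields a diagonal system to
which the scalar maximum principle applies.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed, connected, smooth manifold of dimension $n\ge2$,
where smooth means $C^\infty$. Put
\[
\ov M=Y\times[0,1),\quad M=Y\times(0,1),\quad
\ov M_R=Y\times[0,R],\quad M_R=Y\times(0,R].
\]
We identify $\del M$ with $Y$ and write $\rho$ for the second
coordinate. A metric $g$ on $M$ is {\it conformally compact of class
$C^k$} when $\ov g=\rho^2g$ extends to a $C^k$ Riemannian metric on
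$\ov M$. Its {\it conformal infinity} is the conformal class of the
metric $\gamma$ that $\ov g$ induces on $Y$.

Fefferman and Graham \cite{FG} determined the formal expansion of such
a metric when it is Einstein, and found that logarithms can occur if
$n$ is even and at least $4$. That actual solutions with smooth
conformal infinity have the predicted regularity was shown by Anderson
\cite{And1,And2} for $n=3$, and by Chru\'sciel, Delay, Lee and Skinner
\cite{CDLS} for all $n$. The latter proof constructs a harmonic map
gauge using the Fredholm theory of \cite{Lee2}. It then applies the
polyhomogeneity theorem of Andersson and Chru\'sciel \cite{AC}, carries
the expansion over to Fermi coordinates, and identifies it by the
formal theory. Helliwell \cite{Hel} later treated odd $n$ by means of
the obstruction tensor, starting from a $C^{n,\lambda}$
compactification. Biquard and Herzlich \cite{BH} proved a local
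theorem, which also covers complex hyperbolic asymptotics, using
weighted isomorphism theorems for operators on tensors over a
half-space.

Our aim is to prove the theorem of \cite{CDLS} with no elliptic theory
beyond the classical results for a single second-order equation.
Regularity can be expected only after a change of coordinates. As in
\cite{CDLS}, a {\it collar diffeomorphism} is a continuous map
$\ov M_R\to\ov M$ which fixes $Y$ pointwise and takes $M_R$
diffeomorphically onto its image. It is of class $C^{1,1}$ when both it
and its inverse are $C^{1,1}$ up to $Y$.

\begin{bigtheorem}\label{thm:main}
Let $g$ be conformally compact of class $C^2$, with $\Ric(g)=-ng$ and
with $\gamma$ smooth. For each smooth metric $\tw\gamma\in[\gamma]$
there are $R>0$ and a $C^{1,1}$ collar diffeomorphism
$\Phi\colon\ov M_R\to\ov M$ for which
\begin{equation}\label{eq:fermi}
\Phi^*g=\rho^{-2}\bigl(d\rho^2+G(\rho)\bigr).
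\end{equation}
Here each $G(\rho)$ is a smooth metric on $Y$, the family $G$ is
continuous on $\ov M_R$, and $G(0)=\tw\gamma$. Moreover:
\begin{enumerate}
\item[(a)] When $n$ is odd or $n=2$, $G$ is smooth on $\ov M_R$.
\item[(b)] When $n\ge4$ is even, $G(\rho)=\phi(\rho,\rho^n\log\rho)$
for a family of metrics $\phi(\rho,z)$ on $Y$ that is smooth on
$Y\times[0,R]\times[R^n\log R,0]$. In this case $G$ is smooth on
$\ov M_R$ exactly when $\del_z\phi(0,0)\equiv0$.
\end{enumerate}
\end{bigtheorem}

\noindent{\it Remark.} Theorem A of \cite{CDLS} is the same statement
with $\Phi$ of class $C^{1,\lambda}$ for a prescribed $\lambda<1$, so
it is contained in this one.

\medskip

The idea is to take $n+1$ solutions $u^0,\dots,u^n$ of the linear
equation $\Delta u=(n+1)u$, and to use
\[
y=1/u^0,\qquad x^\alpha=u^\alpha/u^0
\]
as coordinates. In this chart the metric is an algebraic function of
the coordinates and of $H^{ij}=\<du^i,du^j\>-u^iu^j$, and Bochner's
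formula gives
\begin{equation}\label{eq:system}
\Delta H^{ij}=2\<B^i,B^j\>,\qquad B^i=\nabla^2u^i-u^ig.
\end{equation}
The tensors $B^i$ are linear in the first derivatives of $H$. Thus
\eqref{eq:system} is a closed system whose left side is the Laplacian
on {\it functions}. One can see why this happens on the Ricci-flat cone
$-ds^2+s^2g$ of \cite{FG}. There the $su^i$ are harmonic coordinates
and $H^{ij}$ is the inverse metric, so \eqref{eq:system} is the
harmonic-coordinate form of the Einstein equation, as in \cite{DK}.

The proof has four steps. In Section \ref{sec:eigen} we construct the
eigenfunctions and show that $H$ has smooth boundary values, although
$\ov g$ is only $C^2$. In Section \ref{sec:gauge} we write out
\eqref{eq:system} in the new coordinates. In Section
\ref{sec:tangential} a single barrier function bounds all tangential
derivatives of $H$. In Section \ref{sec:expansion} we pass to Fermi
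coordinates and obtain the expansion by integrating in $\rho$.

Several ingredients are borrowed. For one eigenfunction, the identity
\eqref{eq:system} is due to Lee \cite[\S\S4--5]{Lee1}, who also found
the boundary value of $|du|^2-u^2$ for $C^{3,\lambda}$
compactifications. Qing \cite{Qing} used eigenfunctions modeled on the
coordinates of the hyperboloid to prove a rigidity theorem. The formulas
of Section \ref{sec:eigen} are instances of the tractor calculus of
\cite{BEG}, though we derive them directly. Proving tangential
regularity by barriers and then integrating in the normal direction is
the method of Lin \cite{Lin} and Han and Jiang \cite{HJ} for minimal
graphs in hyperbolic space. Fermi coordinates are found by
characteristics, as in \cite{GL,Lee1,CDLS}. What appears to be new is
the use of eigenfunctions as a gauge, together with the triangular
structure (Lemma \ref{lemma:B}) that lets the scalar method work for the
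resulting system.

\section{Weighted function spaces}\label{sec:spaces}

Greek indices range over $1,\dots,n$ and Latin indices over
$0,\dots,n$, and repeated indices are summed. Unmarked geometric
operations refer to $g$, and $\Delta=\Tr\nabla^2$.

Let $U\subset\R^n$ be open and let $\Omega=U\times(0,y_0)$, with
coordinates $(x,y)$. Put $x^0=y$ and $D=y\del_y$. All estimates on
$\Omega$ are meant as $y\to0$, uniformly for $x$ in compact subsets of
$U$. The symbol $O(y^{s-})$ means $O(y^{s-\epsilon})$ for every
$\epsilon>0$.

The {\it rescaling} of a function $v$ at $(x,y)$ is the function
$\zeta\mapsto v((x,y)+y\zeta)$ on the ball $|\zeta|<\frac12$. We write
$v=O_k(y^{s-})$ if its $C^{k,1/2}$ norm is $O(y^{s-})$. A smaller ball
gives the same notion. Define
\[
\sA_m=\{v\in C^\infty(\Omega):\ \del_x^\nu v=O_k(y^{0-})
\text{ for all $k$ and all $|\nu|\le m$}\}.
\]
The space $\sA=\bigcap_m\sA_m$ consists of the functions with
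$D^k\del_x^\nu v=O(y^{0-})$ for all $k,\nu$. Let $\sB\subset\sA$ be the
subspace where all these derivatives are $O(1)$.

Each of these spaces is an algebra, contains the functions that are
smooth up to $y=0$, and is preserved by the operators $y\del_i$. By the
chain rule, each is closed under composition with smooth functions,
provided the arguments stay in a compact subset of the domain. Since
$\del_\alpha(yv)=y\del_\alpha v$, one power of $y$ can be traded for
one tangential derivative:
\begin{equation}\label{eq:trade}
y\sA_m\subset\sA_{m+1}.
\end{equation}
For tensors on $M_R$ we apply these definitions to components in
{\it product charts} $(\theta,\rho)$, where $\theta$ is a smooth chart
of $Y$.

We use two interior estimates for a uniformly elliptic scalar operator
$L$ on concentric balls $V'\Subset V$ \cite[Chapters 6 and 9]{GT}:
\begin{align}
\|v\|_{C^{1,1/2}(V')}&\le C\bigl(\sup\nolimits_V|v|
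+\sup\nolimits_V|Lv|\bigr),\label{eq:Lp}\\
\|v\|_{C^{k+2,1/2}(V')}&\le C\bigl(\sup\nolimits_V|v|
+\|Lv\|_{C^{k,1/2}(V)}\bigr).\label{eq:schauder}
\end{align}
The first requires bounded coefficients and a modulus of continuity for
the leading ones. The second requires coefficients bounded in
$C^{k,1/2}$. Both will be applied to rescalings.

We also need a standard extension lemma.

\begin{lemma}\label{lemma:extension}
Given $f_0\in C^\infty(Y)$, $f_1\in C^1(Y)$ and $f_2\in C^0(Y)$, there
is $f\in C^2(\ov M)\cap C^\infty(M)$ with $\del_\rho^jf|_Y=f_j$ for
$j=0,1,2$, and with $\rho\,\del^3f$ bounded in product charts.
\end{lemma}

\begin{proof}
By a partition of unity, assume the data are compactly supported in one
chart. Let $\eta$ be an even mollifier with small support, and put
$h^*(\theta,\rho)=\int h(\theta+\rho\zeta)\eta(\zeta)\,d\zeta$. If
$h\in C^k_c$, then $h^*$ is $C^k$ up to $\rho=0$, and
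$\rho^j|\del^{k+j}h^*|\le C_j\|h\|_{C^k}$. For $j\ge1$ the left side
tends to zero uniformly as $\rho\to0$, as one sees by approximating $h$
with smooth functions. Also $\del_\rho f_1^*|_Y=0$, because $\eta$ is
even. Hence $f=f_0+\rho f_1^*+\frac12\rho^2f_2^*$ has the stated
properties.
\end{proof}

\section{A family of eigenfunctions}\label{sec:eigen}

From now on $g$ is as in Theorem \ref{thm:main}. By an
{\it eigenfunction} we mean a solution of $\Delta u=(n+1)u$. For any
$C^2$ functions $u,u'$, set
\[
B(u)=\nabla^2u-ug,\qquad H(u,u')=\<du,du'\>-uu'.
\]

We need not assume that $g$ is smooth in $M$. A $C^2$ Einstein metric
is smooth in harmonic coordinates, and these are $C^2$ functions of the
given ones \cite{DK}. Eigenfunctions are smooth in the harmonic atlas,
which is compatible with the given smooth structure if $g$ is smooth to
begin with.

\begin{lemma}\label{lemma:bochner}
If $u,u'$ are eigenfunctions, then $\Delta H(u,u')=2\<B(u),B(u')\>$.
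\end{lemma}

\begin{proof}
Bochner's formula and $\Ric=-ng$ give
$\Delta|du|^2=2|\nabla^2u|^2+2|du|^2$, while
$\Delta u^2=2(n+1)u^2+2|du|^2$. The difference is $2|B(u)|^2$. Now
polarize.
\end{proof}

\begin{theorem}\label{thm:eigen}
For small $R$, one can assign to each $\sigma\in C^\infty(Y)$ an
eigenfunction $u_\sigma$ on $M_R$ such that
\[
\rho u_\sigma\in C^{1,1}(\ov M_R),\qquad
(\rho u_\sigma)|_Y=\sigma,\qquad |B(u_\sigma)|=O(\rho).
\]
Each $H(u_\sigma,u_{\sigma'})$ extends continuously to $\ov M_R$, and
its boundary value is the smooth function
\begin{equation}\label{eq:boundary-value}
\<d\sigma,d\sigma'\>_\gamma-\tfrac1n\bigl(\sigma\Delta_\gamma\sigma'
+\sigma'\Delta_\gamma\sigma+2J\sigma\sigma'\bigr),
\qquad J=\frac{\Scal(\gamma)}{2(n-1)}.
\end{equation}
\end{theorem}

\begin{proof}
{\it Conformal identities.} Let $N=\grad_{\ov g}\rho$, and let
\[
P=\tfrac1{n-1}\bigl(\Ric(\ov g)-\tfrac1{2n}\Scal(\ov g)\,\ov g\bigr)
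\]
be the Schouten tensor of $\ov g$, which is continuous on $\ov M$. The
Schouten tensor of $g$ is
$P+\rho^{-1}\ov\nabla{}^2\rho-\frac12\rho^{-2}|d\rho|^2_{\ov g}\,\ov g$,
and by the Einstein equation it equals $-\frac12g$. Thus
\begin{equation}\label{eq:einstein}
\ov\nabla{}^2\rho+\rho P=\kappa\ov g,
\qquad\text{where } 2\rho\kappa=|d\rho|_{\ov g}^2-1.
\end{equation}
So $\kappa$ is continuous on $\ov M$, and $N$ is a unit normal along
$Y$. Differentiating the second equation and using the first gives
$d\kappa=-P(N,\cdot)$. Hence $\kappa\in C^1(\ov M)$.

For $f\in C^2(\ov M)$, put
\[
S=\ov\nabla{}^2f+fP,\qquad \tau=(\kappa f-Nf)/\rho.
\]
The conformal change of the Hessian can be written as
$\rho\nabla^2v=\ov\nabla{}^2(\rho v)-v\ov\nabla{}^2\rho-(Nv)\ov g$.
From this and \eqref{eq:einstein} we get
\begin{equation}\label{eq:BH}
\begin{aligned}
B(f/\rho)&=\rho^{-1}(S+\tau\ov g),\\
H(f/\rho,f'/\rho)&=\<df,df'\>_{\ov g}+f\tau'+f'\tau.
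\end{aligned}
\end{equation}
The trace of the first formula is
\begin{equation}\label{eq:E}
E:=(\Delta-n-1)(f/\rho)=\rho\bigl(\Tr_{\ov g}S+(n+1)\tau\bigr).
\end{equation}

{\it An approximate eigenfunction.} Require that $f=\sigma$ and
$Nf=\kappa\sigma$ on $Y$. This prescribes $\del_\rho f|_Y$ as a $C^1$
function. Then $\rho\tau$ is $C^1$ and vanishes on $Y$, so $\tau$ is
continuous on $\ov M$. Along $Y$ we have $N\kappa=-P(N,N)$ and
$N(Nf)=\kappa Nf+\ov\nabla{}^2f(N,N)$, and therefore
\[
\tau=N(\kappa f-Nf)=-S(N,N)\quad\text{on }Y.
\]
By \eqref{eq:einstein}, the second fundamental form of $Y$ is
$\kappa\gamma$. Hence
$\Tr_\gamma\ov\nabla{}^2f=\Delta_\gamma\sigma+n\kappa^2\sigma$, and the
Gauss equation reads $J=\Tr_\gamma P+\frac n2\kappa^2$. It follows that
\[
\Tr_\gamma S=\Delta_\gamma\sigma+J\sigma+\tfrac n2\kappa^2\sigma.
\]
Require in addition that $nS(N,N)=\Tr_\gamma S$ on $Y$. Since
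$N-\del_\rho$ is tangent to $Y$, this prescribes $\del_\rho^2f|_Y$ as a
continuous function. Take $f$ from Lemma \ref{lemma:extension} with
these data. Then
\begin{equation}\label{eq:tau}
\tau|_Y=-\tfrac1n(\Delta_\gamma\sigma+J\sigma)-\tfrac12\kappa^2\sigma.
\end{equation}
The bracket in \eqref{eq:E} vanishes on $Y$, so $E=o(\rho)$. Moreover
$E$ has bounded first derivatives in product charts. Indeed
$\rho\,\del^3f$ is bounded, while $\rho\tau$ and
$\rho P=\kappa\ov g-\ov\nabla{}^2\rho$ are $C^1$.

{\it The correction.} From $\Delta=\rho^2\Delta_{\ov g}-(n-1)\rho N$ we
find
\[
(\Delta-n-1)\rho^s=\bigl(s(s-n)-n-1+O(\rho)\bigr)\rho^s.
\]
For $s=1,2$ the constants are $-2n$ and $3-3n$. Choose $R$ so that in
both cases the right side is at most $-\rho^s$ on $M_{2R}$. Let
$w_\delta$ solve $(\Delta-n-1)w_\delta=-E$ on $Y\times[\delta,2R]$ with
zero boundary values. For each $\epsilon>0$ there is $C_\epsilon$ with
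$|E|\le\epsilon\rho+C_\epsilon\rho^2$, and the maximum principle gives
$|w_\delta|\le\epsilon\rho+C_\epsilon\rho^2$. By \eqref{eq:schauder}, a
subsequence converges as $\delta\to0$ to a solution $w=o(\rho)$.
Applying \eqref{eq:Lp} and \eqref{eq:schauder} to its rescalings, we
obtain
\begin{equation}\label{eq:w}
|w|+\rho|\del w|=o(\rho),\qquad \rho^2|\del^2w|=O(\rho).
\end{equation}

Set $u_\sigma=f/\rho+w$. By \eqref{eq:w}, $\rho u_\sigma=f+\rho w$ has
bounded second derivatives. By \eqref{eq:BH} and \eqref{eq:w},
$|B(u_\sigma)|=O(\rho)$. Finally, $|w|+|dw|=o(\rho)$ and
$|u_\sigma|+|du_\sigma|=O(\rho^{-1})$, so
\[
H(u_\sigma,u_{\sigma'})=H(f/\rho,f'/\rho)+o(1).
\]
On $Y$ we have
$\<df,df'\>_{\ov g}=\<d\sigma,d\sigma'\>_\gamma+\kappa^2\sigma\sigma'$.
When this and \eqref{eq:tau} are inserted in \eqref{eq:BH}, the terms
containing $\kappa$ cancel and \eqref{eq:boundary-value} remains.
\end{proof}

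\section{The eigenfunction normalization}\label{sec:gauge}

Write $\tw\gamma=\sigma^{-2}\gamma$ with $\sigma>0$. Fix a point of
$Y$, and choose $\theta^1,\dots,\theta^n\in C^\infty(Y)$ that form a
chart near it. Define
\[
u^0=u_\sigma,\quad u^\alpha=u_{\sigma\theta^\alpha},\qquad
y=\frac1{u^0}=\frac{\rho}{\rho u^0},\quad
x^\alpha=\frac{\rho u^\alpha}{\rho u^0}.
\]
By Theorem \ref{thm:eigen}, $y$ is a $C^{1,1}$ defining function near
all of $Y$, and $x^\alpha$ is a $C^{1,1}$ extension of $\theta^\alpha$.
So $(x,y)$ is a $C^{1,1}$ chart from a neighborhood of our point onto a
set $U\times[0,y_0)$. In this chart $g$ is smooth on
$\Omega=U\times(0,y_0)$. The metric $\hat g=y^2g$ is continuous and
positive definite up to $y=0$, where it induces $\tw\gamma$.

Let $B^i=B(u^i)$ and $H^{ij}=H(u^i,u^j)$. These satisfy
\eqref{eq:system} by Lemma \ref{lemma:bochner}. The matrix $H$ is
continuous up to $y=0$ and has a smooth boundary value $H_0(x)$, which
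we regard as a function on $\Omega$ independent of $y$. We have
$y^{-1}dx^i=\xi^i_j\,du^j$, where
\[
\xi^0_j=-y\delta^0_j,\qquad
\xi^\alpha_j=\delta^\alpha_j-x^\alpha\delta^0_j.
\]
Introduce the combinations
\[
a=H^{00},\qquad b^\alpha=\xi^\alpha_jH^{0j},\qquad
c^{\alpha\beta}=\xi^\alpha_i\xi^\beta_jH^{ij},\qquad
\tw B^\alpha=\xi^\alpha_jB^j.
\]

\begin{lemma}\label{lemma:laplacian}
In the coordinates $(x,y)$,
\begin{gather}
\hat g^{00}=1+y^2a,\qquad \hat g^{0\alpha}=-yb^\alpha,\qquad
\hat g^{\alpha\beta}=c^{\alpha\beta},\label{eq:ghat}\\
\Delta=D(D-n)+y^2\bigl(aD(D+1)-2b^\alpha(D+1)\del_\alpha
+c^{\alpha\beta}\del_\alpha\del_\beta\bigr).\label{eq:laplacian}
\end{gather}
In particular $c^{\alpha\beta}=\tw\gamma^{\alpha\beta}$ at $y=0$.
\end{lemma}

\begin{proof}
We have $\hat g^{ij}=\xi^i_k\xi^j_l(H^{kl}+u^ku^l)$, with
$\xi^0_ku^k=-1$ and $\xi^\alpha_ku^k=0$. This is \eqref{eq:ghat}. Since
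$1/y$ and $x^\alpha/y$ are eigenfunctions,
\[
\Delta y=2y\hat g^{00}-(n+1)y,\qquad \Delta x^\alpha=2y\hat g^{0\alpha}.
\]
Substituting in $\Delta=y^2\hat g^{ij}\del_i\del_j+(\Delta x^i)\del_i$
gives \eqref{eq:laplacian}.
\end{proof}

To describe the right side of \eqref{eq:system} we use the frame
\[
e^i=y^{-1}\grad x^i=y\hat g^{ij}\del_j,\qquad \<e^i,e^j\>=\hat g^{ij}.
\]
Inner products of tensors are computed from their components in this
frame using $\hat g_{ij}$, which is a smooth function of $(x,y,H)$.

\begin{lemma}\label{lemma:B}
Modulo linear combinations of the functions $y\del_lH^{pq}$ with
coefficients polynomial in $(x,y,H)$,
\[
\tw B^\alpha(e^j,e^k)\equiv0,\qquad B^0(e^0,e^k)\equiv0,\qquad
B^0(e^\alpha,e^\beta)\equiv\tfrac12\del_yc^{\alpha\beta}.
\]
\end{lemma}

\begin{proof}
Let $Z^i=\grad u^i$, so that $e^i=\xi^i_jZ^j$. Differentiating the
definition of $H$ gives $Z^lH^{pq}=B^p(Z^q,Z^l)+B^q(Z^p,Z^l)$. Solving
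as one does for Christoffel symbols,
\[
2B^l(Z^p,Z^q)=Z^pH^{lq}+Z^qH^{lp}-Z^lH^{pq}.
\]
Multiply by $\xi^j_p\xi^k_q$. Since $e^iH^{pq}\equiv0$, we obtain
\[
2B^l(e^j,e^k)\equiv-\xi^j_p\xi^k_q\,Z^lH^{pq}.
\]
The first claim follows from $\xi^\alpha_lZ^l=e^\alpha$. Next,
$-Z^0=\hat g^{0i}\del_i=\del_y+yaD-b^\alpha y\del_\alpha$, so
$2B^0(e^j,e^k)\equiv\xi^j_p\xi^k_q\,\del_yH^{pq}$. The other two claims
follow because $\xi^0_p$ is a multiple of $y$ and $\xi^\alpha_p$ is
independent of $y$.
\end{proof}

Thus the only derivative that enters \eqref{eq:system} without a factor
of $y$ is $\del_yc$. It does not occur in $\tw B^\alpha$, and so it will
be absent from the equation for $c$ itself. This allows us to estimate
$c$ first and the rest of $H$ afterwards.

\section{Tangential regularity}\label{sec:tangential}

We keep the chart of the preceding section, and begin with two lemmas
about a single function.

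\begin{lemma}\label{lemma:barrier}
Suppose $v\in C^\infty(\Omega)$ extends continuously by zero to $y=0$,
and $\Delta v=O(y^{2-})$. Then $v=O_1(y^{2-})$. If also
$H-H_0=O_k(y^{1-})$ and $\Delta v=O_k(y^{2-})$, then
$v=O_{k+2}(y^{2-})$.
\end{lemma}

\begin{proof}
Fix $0<s<2$ and $x_*\in U$, and let $\psi=y^s+|x-x_*|^2$. By
\eqref{eq:laplacian},
\[
\Delta\psi=s(s-n)y^s+O(y^2),
\]
and $s(s-n)<0$ because $n\ge2$. Take $\delta$ small and then $C$ large.
The functions $C\psi\pm v$ are then superharmonic in the cylinder
$|x-x_*|<\delta$, $0<y<\delta$. They are nonnegative on its boundary,
since $v=0$ on the bottom and $\psi\ge\delta^2$ on the top and sides.
The maximum principle gives $|v(x_*,y)|\le Cy^s$, and the constants are
locally uniform in $x_*$. Hence $v=O(y^{2-})$.

The leading coefficients of the rescaled operators are equicontinuous,
because $H$ is continuous up to $y=0$. So \eqref{eq:Lp} gives the first
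assertion. Under the extra hypotheses all coefficients are bounded in
$C^{k,1/2}$, and \eqref{eq:schauder} gives the second.
\end{proof}

\begin{lemma}\label{lemma:gain}
Assume $H-H_0\in y\sA_m$. If $v_0\in C^\infty(U)$, $v\in y\sA_m$ and
$\Delta(v_0+v)\in y^2\sA_m$, then $v\in y^2\sA_m$.
\end{lemma}

\begin{proof}
The coefficients $a,b,c$ in \eqref{eq:laplacian} belong to $\sA_m$. So
$\Delta v_0\in y^2\sA_m$, and hence $\Delta v\in y^2\sA_m$. Let
$|\nu|\le m$. Each term of $[\Delta,\del_x^\nu]v$ is the product of
$y^2$, an element of $\sA_0$, and some $D^k\del_x^\mu v$ with
$|\mu|\le m+1$. As $v\in\sA_{m+1}$ by \eqref{eq:trade}, these terms lie
in $y^2\sA_0$. Therefore $\Delta\del_x^\nu v\in y^2\sA_0$. Since
$\del_x^\nu v$ vanishes at $y=0$, Lemma \ref{lemma:barrier} gives
$\del_x^\nu v\in y^2\sA_0$.
\end{proof}

\begin{theorem}\label{thm:tangential}
$H-H_0\in y^2\sA$.
\end{theorem}

\begin{proof}
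We show by induction that $H-H_0\in y^2\sA_m$ for all $m$.

By \eqref{eq:system} and Theorem \ref{thm:eigen}, $\Delta H=O(y^2)$. By
\eqref{eq:laplacian}, $\Delta H_0=O(y^2)$. So Lemma
\ref{lemma:barrier} gives $H-H_0=O_1(y^{2-})$. Suppose that
$H-H_0=O_{k+1}(y^{2-})$. Then $y\del_iH$ and $\del_yc$ are
$O_k(y^{1-})$. By Lemma \ref{lemma:B}, so are the components of $B^0$
and of $B^\alpha=\tw B^\alpha+x^\alpha B^0$. Hence
$\Delta(H-H_0)=O_k(y^{2-})$, and Lemma \ref{lemma:barrier} gives
$H-H_0=O_{k+2}(y^{2-})$. This settles the case $m=0$.

Now let $m\ge1$ and assume $H-H_0\in y^2\sA_{m-1}$. By
\eqref{eq:trade}, $H-H_0\in y\sA_m$, and so $y\del_iH\in y\sA_m$. By
Lemma \ref{lemma:B}, the components of $\tw B^\alpha$ lie in $y\sA_m$.
For any smooth function $\chi(x)$,
\[
\Delta(\chi H)-\chi\Delta H
=H\Delta\chi+2y\,\hat g^{\alpha j}(\del_\alpha\chi)(y\del_jH)
\in y^2\sA_m.
\]
Taking $\chi=\xi^\alpha_i\xi^\beta_j$ and using \eqref{eq:system}, we
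find
\[
\Delta c^{\alpha\beta}\in2\<\tw B^\alpha,\tw B^\beta\>+y^2\sA_m
=y^2\sA_m.
\]
Lemma \ref{lemma:gain} yields
$c^{\alpha\beta}-\tw\gamma^{\alpha\beta}\in y^2\sA_m$, so that
$\del_yc\in y\sA_m$. Lemma \ref{lemma:B} now puts the components of
every $B^i$ in $y\sA_m$. Thus $\Delta H\in y^2\sA_m$, and a second use
of Lemma \ref{lemma:gain} gives $H-H_0\in y^2\sA_m$.
\end{proof}

\section{The asymptotic expansion}\label{sec:expansion}

Only ordinary differential equations are needed from here on. We first
construct $\Phi$.

\begin{lemma}\label{lemma:fermi}
For small $R$ there is a $C^{1,1}$ collar diffeomorphism $\Phi$ such
that \eqref{eq:fermi} holds, with $G$ smooth on $M_R$ and
$G-\tw\gamma\in\rho^2\sA$.
\end{lemma}

\begin{proof}
We look for $r=ye^\omega$, with $\omega|_Y=0$, such that $|d\log r|=1$.
Equivalently, $|dy+y\,d\omega|_{\hat g}=1$. We work first in a chart
$(x,y)$, where $a,b,c\in\sB$ by Theorem \ref{thm:tangential}.

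By \eqref{eq:ghat}, the covector
$\vartheta=(1+y^2F)\,dy+yp_\alpha dx^\alpha$ has $\hat g$-length one if
and only if
\[
2F+y^2F^2+a(1+y^2F)^2-2(1+y^2F)b^\alpha p_\alpha
+c^{\alpha\beta}p_\alpha p_\beta=0.
\]
For $|p|\le1$ and small $y$, the implicit function theorem gives a root
$F$ depending smoothly on $(y,a,b,c,p)$. As a function $F(x,y,p)$ it is
continuous up to $y=0$, and all its derivatives
$D^k\del_x^\nu\del_p^\mu F$ are bounded. It suffices to solve the
Hamilton--Jacobi equation
\[
\del_y\omega=yF(x,y,\del_x\omega),\qquad \omega|_{y=0}=0.
\]
Its characteristic system, with $y$ as time, is
\[
\del_yX=-yF_p,\qquad \del_yp=yF_x,\qquad \del_yW=y(F-p\cdot F_p),
\]
with $(X,p,W)=(q,0,0)$ at $y=0$. The right sides and all their
derivatives in $(X,p)$ are continuous for $y\ge0$. So the solution
exists for small $y$, and its $q$-derivatives of every order are
bounded. Integrating the equations shows that $X-q$, $p$, $W$ and their
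$q$-derivatives are $O(y^2)$. Multiplying the equations by $y$ and
applying $D$ repeatedly then shows that
\[
X-q,\ p,\ W\in y^2\sB\quad\text{as functions of }(q,y).
\]

The maps taking $(q,\log y)$ to $(X,\log y)$ and to $(q,\log y+W)$
therefore differ from the identity by $O(y^2)$, with all derivatives.
After shrinking the domain they have inverses of the same kind, and
composition with such maps preserves $\sA$ and $\sB$. By the method of
characteristics, $\omega(X(q,y),y)=W(q,y)$ defines a solution, with
$\del_x\omega=p$. As functions of $(x,y)$,
\begin{equation}\label{eq:change}
q-x\in y^2\sB,\qquad \omega\in y^2\sB,\qquad r-y\in y^3\sB.
\end{equation}
In particular $(q,r)$ is a $C^{1,1}$ chart up to the boundary.

Differentiating $|\vartheta|_{\hat g}^2=1$ in $p_\alpha$ shows that
$\vartheta$ is orthogonal to $dx^\alpha+yF_{p_\alpha}dy$. Since
$dr=e^\omega\vartheta$ when $p=\del_x\omega$, the gradient of $r$ is
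tangent to the characteristics. Thus $\<dr,dq^\alpha\>=0$, and
$g=r^{-2}(dr^2+G_{\alpha\beta}\,dq^\alpha dq^\beta)$. By
\eqref{eq:ghat}, \eqref{eq:change} and Theorem \ref{thm:tangential},
\[
G^{\alpha\beta}=e^{-2\omega}\hat g^{ij}\del_iq^\alpha\del_jq^\beta
\in c^{\alpha\beta}+y^2\sB\subset\tw\gamma^{\alpha\beta}(q)+r^2\sA.
\]

It remains to patch the charts together. The function $y$ is the same
in all of them. If $\omega$ and $\omega'$ come from two charts,
subtracting their equations shows that $\omega-\omega'$ is constant
along the vector field $\hat g$-dual to $2\,dy+y\,d(\omega+\omega')$.
This field is continuous up to $Y$ and transverse to it, so
$\omega=\omega'$ near each common boundary point. The point $\pi\in Y$
with coordinates $q$ is the endpoint of a gradient line of $r$, so it
too is independent of the chart. We obtain a $C^{1,1}$ map $(\pi,r)$
near $Y$ that fixes $Y$ and has invertible differential there. As $Y$
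is compact, it is a diffeomorphism between neighborhoods of $Y$. Let
$\Phi$ be its inverse.
\end{proof}

From now on $D=\rho\del_\rho$. Put
$K=\frac12G^{-1}DG\in\rho^2\sA$. With $t=-\log\rho$ we have
$\Phi^*g=dt^2+\rho^{-2}G$. The level sets of $t$ have shape operator
$A=\Id-K$, and $\del_tA=DK$. The tangential part of the Einstein
equation and the Gauss equation are
\begin{align*}
\rho^2G^{-1}\Ric(G)&=\del_tA+(\Tr A)A-n\Id\\
&=(D-n)K+(\Tr K)(K-\Id),\\
\rho^2\Scal(G)&=(\Tr A)^2-\Tr(A^2)-n(n-1)\\
&=(\Tr K)^2-\Tr(K^2)-2(n-1)\Tr K.
\end{align*}
Use the second to eliminate the term $(\Tr K)\Id$ from the first. The
result is
\begin{equation}\label{eq:ode}
DG=2GK,\qquad (D-n)K=\rho^2T(G)+Q(K),
\end{equation}
where
\begin{align*}
T(G)&=G^{-1}\Ric(G)-\frac{\Scal(G)}{2(n-1)}\Id,\\
Q(K)&=\frac{(\Tr K)^2-\Tr(K^2)}{2(n-1)}\Id-(\Tr K)K.
\end{align*}
Note that $Q$ is quadratic, and that $T=0$ when $n=2$.

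Let $z=\rho^n\log\rho$ if $n\ge4$ is even, and $z=\rho^n$ otherwise.
Let $\sP$ denote the polynomials in $\rho^2$ and $z$ whose coefficients
are smooth tensor fields on $Y$, and let $\sI\subset\rho^2\sA$ denote
those without constant term. In every case $\rho^n\in\sI$. We call $j$
the {\it order} of a term $\rho^j(\log\rho)^l$.

\begin{lemma}\label{lemma:expansion}
For every even $m\ge2$, both $G-\tw\gamma$ and $K$ lie in
$\sI+\rho^m\sA$.
\end{lemma}

\begin{proof}
We use two facts about the operators $D-s$, for $s=0,n$. First, if $v$
is smooth on $M_R$, then
\begin{equation}\label{eq:integrate}
(D-s)v\in\rho^m\sA\quad\Longrightarrow\quad
v\in\rho^sC^\infty(Y)+\rho^m\sA.
\end{equation}
To see this, put $h=(D-s)v$ and
$v_1=\rho^s\int_{\rho_0}^\rho t^{-s-1}h(t)\,dt$, where $\rho_0=0$ if
$m>s$ and $\rho_0=R$ otherwise. The tangential derivatives of $v_1$ are
$O(\rho^{m-})$, and $Dv_1=sv_1+h$, so $v_1\in\rho^m\sA$. The function
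$\rho^{-s}(v-v_1)$ is smooth and independent of $\rho$.

Second, let $\sJ=\rho^2\sP+\sI^2$ if $n\ge3$, and $\sJ=\sI^2$ if $n=2$.
Then
\begin{equation}\label{eq:solve}
\sI\subset D\sI,\qquad \sJ\subset(D-n)\sI.
\end{equation}
Indeed, if $\sI$ contains $\rho^j(\log\rho)^l$, it contains
$\rho^j(\log\rho)^i$ for $0\le i\le l$, and $D-s$ is invertible on the
span of these terms unless $j=s$. No term of $\sI$ has order $0$. If
$n$ is odd or $n=2$, no term of $\sJ$ has order $n$. For the remaining
$n$, the only such term is $\rho^n=(D-n)z$.

The lemma holds for $m=2$ by Lemma \ref{lemma:fermi}. Assume it for
$m$. The space $\sP+\rho^m\sA$ is closed under products and tangential
derivatives. It contains $G$, and by a finite geometric series it
contains $G^{-1}$. Hence it contains $T(G)$, and
\[
(D-n)K=\rho^2T(G)+Q(K)\in\sJ+\rho^{m+2}\sA.
\]
By \eqref{eq:solve} and \eqref{eq:integrate},
$K\in\sI+\rho^{m+2}\sA$. Then $DG=2GK\in\sI+\rho^{m+2}\sA$. The same
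two facts, with $G(0)=\tw\gamma$, give
$G-\tw\gamma\in\sI+\rho^{m+2}\sA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Phi$ and $G$ from Lemma \ref{lemma:fermi}. By Lemma
\ref{lemma:expansion}, $G$ and $K$ have uniquely determined asymptotic
expansions
\[
G\sim\sum_{0\le nl\le j}G_{jl}\,\rho^j(\log\rho)^l,\qquad
K\sim\sum_{0\le nl\le j}K_{jl}\,\rho^j(\log\rho)^l,
\]
with coefficients smooth on $Y$. Subtracting the terms of order less
than $m$ leaves a remainder in $\rho^m\sA$.

By Borel's lemma there is a smooth family $\phi(\rho,z)$ of symmetric
tensors on $Y$, with $z$ now an independent variable, whose Taylor
series at $\rho=z=0$ is $\sum G_{jl}\,\rho^{j-nl}z^l$. If there are no
logarithmic terms, we take $\phi$ independent of $z$. By Taylor's
theorem, $G(\rho)-\phi(\rho,\rho^n\log\rho)$ lies in $\rho^m\sA$ for
every $m$. It is therefore smooth on $\ov M_R$ and vanishes to infinite
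order on $Y$. Adding it to $\phi$, we get
\[
G(\rho)=\phi(\rho,\rho^n\log\rho),\qquad \phi(0,0)=\tw\gamma,\qquad
\del_z\phi(0,0)=G_{n1}.
\]
For small $R$, the function $\rho^n\log\rho$ decreases on $[0,R]$ and
$\phi$ is positive definite on $Y\times[0,R]\times[R^n\log R,0]$. If
$n$ is odd or $n=2$, then $\sI$ contains no logarithms, and (a)
follows.

Only the last assertion of (b) remains. If $G$ is smooth, then
$G_{n1}=0$ by uniqueness of the expansion. If $G$ is not smooth, its
expansion contains a logarithm. Let $j$ be the least order at which a
logarithm occurs in $G$ or $K$. Since $K$ has no terms of order less
than $2$, the expansion of $\rho^2T(G)+Q(K)$ has no logarithm at order
$j$. If $j\ne n$, both $D-n$ and $D$ preserve the degree in $\log\rho$
at that order. Then \eqref{eq:ode} excludes a logarithm of order $j$,
first from $K$ and then from $G$, which is a contradiction. So $j=n$,
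and $G_{n1}$, $K_{n1}$ do not both vanish identically. The first
equation of \eqref{eq:ode} gives $nG_{n1}=2\tw\gamma K_{n1}$. Hence
$\del_z\phi(0,0)=G_{n1}\not\equiv0$.
\end{proof}

\end{document}
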